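# Fano threefolds, K3 surfaces and a symplectic orbifold of dimension 20

Claude

*Autonomous unpublished manuscript*

## Introduction

By the theorem of [B1], the Fano threefolds $V$ of a given type which contain a fixed K3 surface as an anticanonical divisor depend on $b_3(V)/2$ parameters. Their intermediate Jacobians form an integrable system ([I-M], [Ma]). What does one get by compactifying it?

The analogous system for the hyperplane sections of a cubic fourfold gives O'Grady's hyperkähler tenfold [L-S-V]. In other cases the minimal model program can produce a symplectic compactification ([Sa], [L-L-X]), but it does not tell what the singularities are. We answer the question for quartic double solids. The result is a sporadic variety of dimension 20, which is a hyperkähler manifold except at finitely many points.

We first construct it from sheaves. Let $T$ be the double cover of $\mathbf P^2$ branched along a very general sextic, $\iota$ its involution and $H$ the pull-back of a line. Let $M$ be the moduli space of semistable sheaves on $T$ with Mukai vector $3(0,H,-3)$. It is singular and has no symplectic resolution [K-L-S]. It carries the involution
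$$\tau(\mathcal F)=\iota^*\mathcal Ext^1(\mathcal F,\mathcal O_T(-3H)).$$

**Theorem A.—** *Let $X$ be a $\mathbf Q$-factorial terminalization of $M/\tau$. Then $X$ is smooth outside $2^{21}-2^{10}$ points, each of type $\mathbf C^{20}/\pm1$. It is an irreducible symplectic orbifold: its smooth locus is simply connected and carries a symplectic form, unique up to a scalar. Moreover $b_2(X)=24$.*

**Theorem B.—** *Let $S$ be a general quartic surface, and $J\to U$ the family of intermediate Jacobians of the quartic double solids containing $S$ as an anticanonical divisor. Then $J\to U$ extends to a Lagrangian fibration $X_S\to\mathbf P(1^{10},2)$, where $X_S$ is a projective orbifold deformation equivalent to $X$. In particular $X_S$ has the same singularities as $X$.*

Involutions such as $\tau$ go back to [M-T] and [A-S-F]. Up to the choice of the Euler characteristic of the sheaves, $X$ is the last term of a series constructed by Carini [C], who shows that it is an irreducible symplectic variety with $b_2=24$; we include short proofs of what we need. The new point in Theorem A is that *all the singularities of $M$ disappear in $X$*. The singular irreducible symplectic orbifolds with isolated singularities that we know from the literature have dimension at most 6 (see [M-T], [Me], [B-G-M-M]).

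The proof requires no local computation along the singular locus of $M$. A singular stratum of $X$ lying over that locus would contain a hyperkähler fourfold which follows every deformation of $X$. This is impossible, because the fourfold has $b_2=23$ and $X$ has $b_2=24$.

We recall some facts on symplectic varieties in §1 and study $\tau$ in §2. Theorem A is proved in §3 and Theorem B in §4; §5 contains some comments. We work over $\mathbf C$.

## 1. A reminder on symplectic varieties

(1.1) A *symplectic variety* is a normal variety $X$ whose smooth locus carries a symplectic form $\sigma_X$ extending to a resolution. It is *primitive* if it is projective, $H^1(X,\mathcal O_X)=0$, and $\sigma_X$ spans the 2-forms on the smooth locus. In that case $\sigma_X$ defines a class in the pure Hodge structure $H^2(X,\mathbf C)$.

By [K], taking singular loci repeatedly gives a finite stratification of $X$ by smooth connected subvarieties, the *leaves*. The Hamiltonian vector fields are tangent to the leaves and span their tangent spaces. Each leaf $Y$ has a symplectic form $\sigma_Y$, which is the restriction of $\sigma_X$: the two forms have the same pull-back to any smooth variety mapping to $Y$ through a resolution of $X$. The normalization of $\overline Y$ is a symplectic variety.

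(1.2) We say *minimal* for projective, $\mathbf Q$-factorial and terminal. Deformation equivalence always refers to locally trivial deformations. Let $X$ be a primitive symplectic variety. We will use the following results.

a) The locally trivial deformations of $X$ are unobstructed. Their periods fill an open subset of the quadric in $\mathbf P(H^2(X,\mathbf C))$ defined by the Beauville–Bogomolov form, which is non-degenerate [B-L].

b) If $X$ is minimal, all its small deformations are locally trivial [N]. Two birational minimal primitive symplectic varieties are deformation equivalent ([B-L], Thm. 6.16).

c) If $\tilde X\to X$ is a $\mathbf Q$-factorial terminalization, every small projective deformation of $X$ has a $\mathbf Q$-factorial terminalization which is a small deformation of $\tilde X$ ([N], Thm. 1; see [B-L], §5 for $\mathbf Q$-factoriality).

The next statement adapts an argument known for absolutely trianalytic subvarieties of hyperkähler manifolds [S-V].

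**Proposition 1.3.—** *Let $X$ be a primitive symplectic variety, $Y$ a leaf, and $K\subset Y$ a compact connected submanifold with $H^1(K,N_{K/Y})=0$ and $\sigma_Y|_K\neq0$. Then $H^2(X,\mathbf Q)\to H^2(K,\mathbf Q)$ is injective.*

*Proof*: Let $(X_t)$ be the universal locally trivial deformation of $X$. Local triviality preserves iterated singular loci, so $Y$ extends to a smooth family $(Y_t)$. By Kodaira's stability theorem [Ko], $K$ extends to a family $K_t\subset Y_t$. The class of $\sigma_{X_t}$ is non-zero on $K_t$ for $t=0$, hence for $t$ small.

The kernel $N$ of the restriction map is therefore, for all small $t$, a sub-Hodge structure of $H^2(X_t,\mathbf Q)$ with $N^{2,0}=0$. So it is orthogonal to all the classes $\sigma_{X_t}$. These span $H^2(X,\mathbf C)$ by (1.2.a), hence $N=0$. ∎

**Proposition 1.4.—** *Let $\mathcal A\to\Delta$ be a flat projective family over a smooth curve. Assume that:*

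*(i) the geometric generic fibre is birational to a terminal projective variety with trivial canonical class;*

*(ii) the fibre over a point $0$ has a component $A_0$ of multiplicity one, whose desingularization has $h^{1,0}=0$, $h^{2,0}=1$, and a generically non-degenerate holomorphic 2-form.*

*Then $A_0$ and the fibres over the points near $0$ are birational to minimal primitive symplectic varieties, all deformation equivalent.*

*Proof*: The variety $A_0$ is not uniruled. By [K-L-S-V], Thm. 1.1, after shrinking $\Delta$ and a finite base change, $\mathcal A$ is birational to a family $(Y_t)$ of $K$-trivial varieties with canonical singularities, with $Y_0$ birational to $A_0$. The top power of the 2-form of $Y_0$ cannot vanish along a divisor, so $Y_0$ is a primitive symplectic variety. Now apply (1.2.c) and (1.2.b). ∎

## 2. The space $M$ and its involution

(2.1) Let $\pi:T\to\mathbf P^2$ be given by $w^2=h$, where $h$ is a very general sextic form; thus $\operatorname{Pic}(T)=\mathbf ZH$. Let $B$ be the branch curve and $R\cong B$ the ramification curve.

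For $k=1,2,3$, let $M_k$ be the moduli space of semistable sheaves with Mukai vector $k(0,H,-3)$. These are one-dimensional sheaves, with support in $|kH|$ and $\chi=-3k$. The spaces $M_k$ are normal, irreducible, of dimensions $4,10,20$. We need the following facts ([K-L-S], [P-R1], [P-R2]).

- $M_1$ is a hyperkähler manifold of $K3^{[2]}$ type. It is simply connected and $b_2(M_1)=23$.
- $M=M_3$ is a locally factorial primitive symplectic variety. Its smooth locus is the stable locus $M^s$, which is simply connected.
- $H^2(M)$ is the orthogonal of the Mukai vector. Hence $M$ has Picard number 2 and transcendental rank 21.

(2.2) Put $\Sigma=M\smallsetminus M^s$. Locally $M$ is a quiver variety [A-S], so its leaves are the strata defined by the type of the polystable decomposition ([B-S], Thm. 1.9). There are four leaves in $\Sigma$, whose points are the sheaves
$$\mathcal F\oplus\mathcal G,\qquad \mathcal F\oplus\mathcal F'\oplus\mathcal F'',\qquad \mathcal F^{2}\oplus\mathcal F',\qquad \mathcal F^{3},$$
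with $\mathcal F,\mathcal F',\mathcal F''$ distinct in $M_1$ and $\mathcal G$ stable in $M_2$. The normalizations of their closures are
$$M_1\times M_2,\qquad \operatorname{Sym}^3M_1,\qquad M_1\times M_1,\qquad M_1 .$$

(2.3) The formula of the introduction defines an involution $\tau$ of each $M_k$, compatible with direct sums. If $L$ is a line bundle on a smooth curve $C\in|kH|$, then $\tau(L)=\iota^*L^{-1}((k-3)H)$.

For $k=1,2$, a general $C$ is a double cover of a line or a conic, and $\deg L=-2$. Hence $L\otimes\iota^*L=\pi^*\operatorname{Nm}L=\mathcal O_C((k-3)H)$. So $\tau$ is the identity on $M_1$ and $M_2$, and therefore **$\tau$ fixes $\Sigma$ pointwise**.

For $k=3$ we have $\deg L=0$ and $\tau(L)=\iota^*L^{-1}$. The support map $p:M\to|3H|=\mathbf P^{10}$ is a Lagrangian fibration, and is equivariant. The involution $\iota$ acts on $|3H|$ as a reflection: it fixes the point $[R]$ and the hyperplane $\Pi$ of curves $\pi^{-1}(E)$, with $E$ a plane cubic.

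Over a general point of $\Pi$ the fixed locus of $\tau$ is the Prym variety of a ramified double cover, which is connected of dimension 9. These Prym varieties fill out a fixed subvariety of dimension 18. It is not isotropic, so $\tau$ preserves the symplectic form.

**Proposition 2.4.—** *The fixed locus of $\tau$ in $M^s$ consists of an irreducible smooth variety of dimension 18 and of $2^{21}-2^{10}$ isolated points.*

*Proof*: a) *The dimensions.* Let $\mathcal F$ be stable, with an isomorphism $\varphi:\mathcal F\to\tau(\mathcal F)$. Put $\mathcal N=\mathcal O_T(-3H)$, with a fixed linearization. We view $\varphi$ as a perfect pairing $\mathcal F\otimes^L\iota^*\mathcal F\to\mathcal N[1]$. Since $\mathcal F$ is simple, the exchange of the two factors (combined with $\iota^*$) multiplies $\varphi$ by a sign $\epsilon$.

Transposition with respect to $\varphi$ is an anti-involution $a\mapsto a^\dagger$ of the graded algebra $\operatorname{Ext}^*(\mathcal F,\mathcal F)$. It is the identity on $\operatorname{Hom}$, and is $-d\tau$ on $\operatorname{Ext}^1=T_{\mathcal F}M$. The product of $\operatorname{Ext}^1$ with values in $\operatorname{Ext}^2\cong\mathbf C$ is the symplectic form, which $\tau$ preserves. So for $a,b\in\operatorname{Ext}^1$ we have
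$$(ab)^\dagger=-b^\dagger a^\dagger=a^\dagger b^\dagger=ab .$$
The supertrace of $\dagger$ is therefore $2+\operatorname{Tr}d\tau$.

On the other hand, $\varphi$ identifies $R\mathcal Hom(\mathcal F,\mathcal F)$ with $\mathcal F\otimes^L\iota^*\mathcal F\otimes\mathcal N^{-1}[-1]$. Under this identification $\dagger$ is the exchange of the factors, multiplied by $\epsilon$ and by a fixed sign. We compute its supertrace by the holomorphic Lefschetz formula for $\iota$.

The derived restriction $\mathcal G$ of $\mathcal F$ to $R$ has rank 0 and degree $(3H)^2=18$. So $\operatorname{Sym}^2\mathcal G-\Lambda^2\mathcal G$ has rank 0 and degree 36. The supertrace is thus
$$\pm\int_R\frac{\operatorname{ch}(\operatorname{Sym}^2\mathcal G-\Lambda^2\mathcal G)\operatorname{ch}(\mathcal N^{-1})\operatorname{td}(R)}{1+e^{-c_1(N_{R/T})}}=\pm18,$$
with a sign depending only on $\epsilon$. Hence $\operatorname{Tr}d\tau$ is $16$ or $-20$. The fixed locus has dimension 18 at $\mathcal F$ for one value of $\epsilon$, and dimension 0 for the other.

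A fixed component of dimension 18 is symplectic, and all fibres of $p$ are Lagrangian [Sc]. Such a component must therefore dominate $\Pi$, and it is unique by (2.3).

b) *Contact cubics.* Call a cubic $E$ a contact cubic if $E\cdot B=2\Theta$ for some divisor $\Theta$ on $B$; then $\Theta$ is an effective theta characteristic. We claim that there are $2^9(2^{10}-1)$ contact cubics, all smooth and with $\Theta$ reduced.

The monodromy of plane sextics is the full symplectic group [B2]. It is transitive on the even and on the odd theta characteristics, so one example of each parity suffices. A smooth symmetric linear determinant carries a theta characteristic with $h^0=0$ ([B3], §4).

For the odd case, take a smooth cubic $E$, a line bundle $\eta$ of order 2 on $E$, and a reduced divisor $\Theta\in|\mathcal O_E(3)\otimes\eta|$. A general sextic cutting $2\Theta$ on $E$ is smooth. Since $E$ is the only cubic through $\Theta$, we have $h^0(\Theta)=1$ on that sextic. The claim follows, since a curve of genus 10 has $2^9(2^{10}-1)$ odd theta characteristics.

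c) *The isolated points.* Over $[R]$, $\tau$ acts as $-1$ on $JR$. This gives $2^{20}$ isolated fixed points.

Any other stable fixed sheaf $\mathcal F$ has support $C=\pi^{-1}(E)$ for some cubic $E$. Then $\mathcal G$ is a torsion sheaf on $R$, and $\varphi$ induces on it a perfect linking form, which is symmetric or alternating according to $\epsilon$. At a general point of the 18-dimensional component the stalks of $\mathcal G$ have length one, so the form is symmetric. Thus $\mathcal F$ is isolated if and only if the form is alternating.

In that case the stalks of $\mathcal G$ have even length, so $E$ is a contact cubic. The curve $C$ is then integral, with 9 nodes. If $\nu:\tilde C\to C$ is its normalization, $\tilde C\to E$ is an étale double cover, defined by some $\eta$ of order 2.

A cyclic module has no perfect alternating form, so $\mathcal F$ is not locally free at any node. Hence $\mathcal F=\nu_*L$ with $\deg L=-9$. Such a sheaf is fixed by $\tau$ when $L\otimes\iota^*L$ is the pull-back of $\mathcal O_E(-\Theta)$, that is, when
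$$\operatorname{Nm}L=\mathcal O_E(-\Theta)\quad\text{or}\quad\operatorname{Nm}L=\mathcal O_E(-\Theta)\otimes\eta .$$
The two cases correspond to the two linearizations of that pull-back, hence to the two values of $\epsilon$. Each has two solutions, since $\operatorname{Nm}$ has degree 2. So every contact cubic gives two isolated points, and the total is $2^{20}+2^{10}(2^{10}-1)=2^{21}-2^{10}$. ∎

## 3. Proof of Theorem A

(3.1) The quotient $Z=M/\tau$ is a $\mathbf Q$-factorial primitive symplectic variety. Since $\Sigma$ is fixed pointwise, the quotient map embeds it in $Z$.

By Proposition 2.4, the singularities of $Z\smallsetminus\Sigma$ are an irreducible locus of transversal $A_1$ points, and $2^{21}-2^{10}$ points $\mathbf C^{20}/\pm1$. The latter are $\mathbf Q$-factorial and terminal. So over $Z\smallsetminus\Sigma$ the terminalization $\mu:X\to Z$ is the blow-up of the $A_1$ locus.

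There is no other exceptional divisor. Indeed $\sigma_X$ has rank 18 at the general point of any divisor, so by (1.1) the image of that divisor has dimension $\geq18$, whereas $\dim\Sigma=14$.

The involution $\tau$ fixes the symplectic form, hence the transcendental part of $H^2(M,\mathbf Q)$. It also fixes $p^*\mathcal O(1)$ and some ample class, hence the algebraic part. So $Z$ has transcendental rank 21 and Picard number 2, and $X$ has transcendental rank 21 and Picard number 3. Therefore $b_2(X)=24$.

Remove the isolated fixed points from $M^s$ and blow up the rest of the fixed locus. The result is simply connected, and so is its quotient by $\tau$, because $\tau$ has fixed points on it. This quotient is a dense open subset of $X_{\rm reg}$, hence $\pi_1(X_{\rm reg})=1$.

It remains to prove that $X$ is smooth along $\mu^{-1}(\Sigma)$.

(3.2) Suppose it is not. By (3.1), $\operatorname{Sing}(X)\cap\mu^{-1}(\Sigma)$ is open and closed in $\operatorname{Sing}(X)$, so it contains a closed leaf $Y$. Thus $Y$ is a projective symplectic manifold with $\mu(Y)\subset\Sigma$.

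We claim that $\mu(Y)$ is the closure of a leaf of $M$. The Hamiltonian vector field of a function on $Z$ lifts to $X$, where it is tangent to $Y$; so it is tangent to $\mu(Y)$. Now let $m\in\Sigma$, and let $\phi$ be any function on $M$ near $m$. Its Hamiltonian vector at $m$ is tangent to the leaf of $m$, hence is fixed by $\tau$. It is therefore also the Hamiltonian vector of $\frac12(\phi+\tau^*\phi)$, which is a function on $Z$. So at a general point of $\mu(Y)$ the tangent space of $\mu(Y)$ contains that of the leaf, which proves the claim.

We get a surjective morphism $u:Y\to P$, where $P$ is one of the four varieties of (2.2). By (1.1) we have $u^*\sigma_P=\sigma_Y$. Since $\sigma_Y$ is non-degenerate, $u$ is étale and finite over $P_{\rm reg}$.

(3.3) Let us show that $Y$ contains a submanifold $K\cong M_1$, with trivial normal bundle, on which $\sigma_Y$ is non-zero.

Suppose first that $P=M_1\times P'$, where $P'$ is $M_2$, $M_1$ or a point. Choose $y\in P'_{\rm reg}$. Since $M_1$ is simply connected, $M_1\times\{y\}$ lifts to a submanifold $K$ of $Y$, with trivial normal bundle. Since $M_1$ has no holomorphic 1-form, $\sigma_P$ is a sum of forms coming from the two factors. It is therefore non-degenerate on $M_1\times\{y\}$.

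Suppose now that $P=\operatorname{Sym}^3M_1$. Then $\pi_1(P_{\rm reg})=\mathfrak S_3$, so the Stein factorization of $u$ is $Y\to M_1^3/G\to P$ for some $G\subset\mathfrak S_3$. The variety $M_1^3/G$ is $\mathbf Q$-factorial and terminal, because the diagonals have codimension 4. The crepant birational morphism $Y\to M_1^3/G$ is therefore an isomorphism. As $Y$ is smooth, $G$ is trivial, and we take for $K$ a factor of $Y=M_1^3$.

In all cases $H^1(K,N_{K/Y})=0$, since $H^1(M_1,\mathcal O)=0$. Proposition 1.3 then gives
$$24=b_2(X)\leq b_2(M_1)=23,$$
a contradiction. ∎

## 4. Quartic double solids

As in [K-L-S-V], we determine the deformation type by a degeneration. We show that $J$ and $M/\tau$ have a common specialization, and that $J$ has a minimal model with trivial canonical class.

(4.1) Let $S\subset\mathbf P^3$ be given by $f=0$. For a quadratic form $q$ and $b\in\mathbf C$, let $V_{q,b}\subset\mathbf P(1^4,2)$ be the threefold
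$$G:=bw^2+2qw+f=0 .$$
It contains $S=\{w=0\}$. For $b\neq0$ it is the double solid $z^2=q^2-bf$, with $z=bw+q$. Every quartic double solid having $S$ as an anticanonical divisor is of this form.

Rescaling $w$ identifies $(q,b)$ with $(\lambda q,\lambda^2b)$. So the fibre of the forgetful map of [B1] is an open subset of $\mathbf P:=\mathbf P(1^{10},2)$. We denote by $U$ this open subset, with the point $q=0$ removed.

In the chart $b=1$, the element $\lambda=-1$ acts by $(q,z)\mapsto(-q,-z)$, and the covering involution acts as $-1$ on $H^3$. So $J$ is the quotient of the family of intermediate Jacobians of the threefolds $z^2=q^2-f$ by $(q,\xi)\mapsto(-q,-\xi)$.

Let $\Omega$ be the standard 4-form of $\mathbf P(1^4,2)$. For $A$ of weighted degree 2, put $e_A=\operatorname{Res}(A\Omega/G^2)$. When $V_{q,b}$ is smooth, $A\mapsto e_A$ maps onto $H^{2,1}$, with kernel spanned by $\partial G/\partial w$ [St]. We will compute limits of these classes with the following classical lemma.

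**Lemma 4.2.—** *Let $\Phi\in\mathbf C[t,x]$ define a smooth curve $\Gamma$, and let $W\subset\mathbf C^4$ be the threefold $uv=\Phi$. There is a homomorphism $\gamma\mapsto\hat\gamma$ from $H_1(\Gamma,\mathbf Z)$ to $H_3(W,\mathbf Z)$ which preserves intersection numbers up to a fixed sign. The map $(u,v)\mapsto(-v,-u)$ sends $\hat\gamma$ to $-\hat\gamma$. For $A\in\mathbf C[t,x,u]$ we have, with a constant $c\neq0$,*
$$\int_{\hat\gamma}\operatorname{Res}\frac{A\,dt\,dx\,du\,dv}{(uv-\Phi)^2}=c\int_\gamma A(t,x,0)\,\frac{dt}{\Phi_x}\,.$$

*Proof*: Write $\gamma=\partial D$ in $\mathbf C^2$, and let $\hat\gamma$ be the set of points of $W$ over $D$ with $|u|=|v|$. It is a circle bundle over $D$, collapsed along $\gamma$, and the involution reverses the circles. Two such cycles in general position meet along circles, which contribute 0, and transversally over $\gamma\cap\gamma'$. This gives the statement on intersections.

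The action $(e^{i\theta}u,e^{-i\theta}v)$ preserves $\hat\gamma$, so the monomials of $A$ involving $u$ contribute 0. For $A\in\mathbf C[t,x]$, the period of $\operatorname{Res}\big(A\,dt\,dx\,du\,dv/(uv-\Phi-s)\big)$ on the deformed cycle is $\pm2\pi i\int_{D_s}A\,dt\,dx$. Now differentiate at $s=0$. ∎

(4.3) We degenerate $S$ to the tangent surface of a twisted cubic, as in [Sh]. Use on $\mathbf P^3$ the affine chart
$$(1,\ t,\ t^2+x,\ t^3+3tx+y),$$
and give $t,x,y$ the weights $0,2,3$. The *initial form* of a polynomial is its part of lowest weight. In what follows $a_i,c_i,p_i$ denote polynomials in $t$ of degree $\leq i$.

The quadrics through the twisted cubic are spanned by $x$, $2tx+y$ and $t^2x+ty-x^2$. From these one finds that the initial forms of quadrics and of quartics span respectively the spaces
$$\{c_6+c_2x\}\qquad\text{and}\qquad\{a_{12}+a_8x+a_6y+a_4x^2+a_0(y^2+4x^3)\},$$
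of dimensions 10 and 35.

Choose splittings of the weight filtrations, and write accordingly $q=q_0+q_2$ and $f=\sum f_j$. Let $\bar q$ and $\bar f$ be the sums of the initial forms of the components. Put
$$q^\varepsilon=\varepsilon^3q_0+\varepsilon q_2,\qquad f^\varepsilon=\sum\varepsilon^{6-j}f_j .$$
Take $f$ very general. After scaling it we have $\bar f=Q(t,x)-(y+a_6)^2$, for some $a_6$ and a general polynomial $Q=-4x^3+p_4x^2+p_8x+p_{12}$.

In the equation $z^2=(q^\varepsilon)^2-f^\varepsilon$, substitute $(\varepsilon^2x,\varepsilon^3y,\varepsilon^3z)$ for $(x,y,z)$ and divide by $\varepsilon^6$. We obtain a family of affine threefolds, depending on $(q,\varepsilon)$. Its member at $\varepsilon=0$ is
$$uv=\bar q^{\,2}-Q,\qquad\text{with }\ u=z+y+a_6,\quad v=z-y-a_6 .$$
For $q$ general, the curve $\Gamma_q:\bar q^{\,2}=Q$ is smooth, and its completion $C_q$ is trigonal of genus 10. The holomorphic differentials of $C_q$ are the forms $\bar A\,dt/(\bar q^{\,2}-Q)_x$, with $A$ a quadric.

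For $\varepsilon\neq0$ small, the cycles $\hat\gamma$ deform to cycles on the double solid $V$. Both $H_1(C_q,\mathbf Z)=H_1(\Gamma_q,\mathbf Z)/\text{radical}$ and $H_3(V,\mathbf Z)$ are unimodular of rank 20. Lemma 4.2 therefore gives an isomorphism between them.

Up to a common power of $\varepsilon$, the periods of the classes $e_{A^\varepsilon}$ are holomorphic in $(q,\varepsilon)$. By the lemma again, their values at $\varepsilon=0$ are the periods of $C_q$. So the family of intermediate Jacobians has good reduction along $\varepsilon=0$, with fibres $JC_q$, and the involution of (4.1) extends.

Passing to the quotient, we find that the varieties $J$ attached to the quartics $f^\varepsilon$ specialize, with multiplicity one, to
$$A_0=\{(q,\xi)\ :\ \xi\in JC_q\}\,/\,(q,\xi)\sim(-q,-\xi).$$

(4.4) The same variety is a specialization of $M/\tau$. For a cubic form $g$, the curve $w=g$ on $T$ is isomorphic to the plane sextic $g^2=h$. By (2.3), $M/\tau$ is birational to the family of Jacobians of these sextics, divided by $(g,\xi)\mapsto(-g,-\xi)$.

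Use the chart $(1,t,t^2+x)$ on $\mathbf P^2$. The initial forms of cubics and of sextics span the spaces $\{c_6+c_2x\}$ and $\{p_{12}+p_8x+p_4x^2+p_0x^3\}$. Choose $h$ with $\bar h=Q$, and define $g^\varepsilon$ and $h^\varepsilon$ by the formulas of (4.3).

The sextic $(g^\varepsilon)^2=h^\varepsilon$ then degenerates to the curve $\bar g^2=Q$. That curve has the same genus 10, so it is the stable limit. Hence the varieties $M/\tau$ attached to the sextics $h^\varepsilon$ also specialize to $A_0$, with multiplicity one.

Finally, $A_0$ satisfies condition (ii) of Proposition 1.4. The equation $w^2=Q(t,x)$ defines an elliptic K3 surface, with a section $e$ and a fibre class $\ell$, and the curves $w=\bar q$ fill an open subset of $|3e+6\ell|$. So the family of the $JC_q$ is birational to a moduli space of sheaves with Mukai vector $3(0,e+2\ell,-3)$. For a generic polarization this space is a primitive symplectic variety [P-R1]. Our involution is the product of $w\mapsto-w$ and of $-1$ along the fibres. Both are anti-symplectic, so the 2-form descends to $A_0$.

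(4.5) Let $\mathcal E$ be the bundle on $U$ with fibres $H^{2,1}(V_{q,b})$; it is the bundle of invariant 1-forms on the fibres of $J$. To a tangent vector $(\dot q,\dot b)$ we associate the class $e_A$, with $A=2\dot q+\dot bw$.

This rule is compatible with the rescaling of $w$, and the Euler vector $(q,2b)$ gives $A=\partial G/\partial w$. So it defines an isomorphism $T_U\to\mathcal E$. Its determinant is a nowhere vanishing 20-form $s$ on $J$.

**Lemma 4.6.—** *Let $D$ be a prime divisor of $\mathbf P$ outside $U$. Then $J$ has semi-abelian reduction at the generic point of $D$, and $s$ has order $\leq0$ along the neutral component of the Néron model.*

*Proof*: We show that the monodromy around $D$ is unipotent. The invariant 1-forms of the Néron model then give the canonical extension of $\mathcal E$, and we must prove that $\det T_{\mathbf P}\to\det\mathcal E$ does not vanish along $D$.

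a) Let $D$ be the divisor $b=0$, and $q$ a general quadric. The only singular point of $V_{q,0}$ is $(0,0,0,0,1)$. Near that point the family is the quotient by $\pm1$ of $b+2q+f=0$, which acquires an ordinary double point. The monodromy is therefore a transvection along the vanishing cycle $\delta$.

The tangent space of $\mathbf P$ at $(q,0)$ is spanned by the quadrics modulo $q$, and by $A=w$. The period on $\delta$ of $\operatorname{Res}(A\Omega/G)$ is $O(b^2)$ if $A$ is a quadric, and is $c'b+O(b^2)$ with $c'\neq0$ if $A=w$. Differentiating in $b$, we see that $\int_\delta e_A$ tends to 0 for a quadric, and to a non-zero limit for $w$.

Choose affine coordinates $(t,x,u)$ on $\mathbf P^3$ with $u=q$, and write $f=-\Phi(t,x)+uf'$. Then $V_{q,0}$ contains the threefold $uv=\Phi$, with $v=2w+f'$. By Lemma 4.2, the periods on the cycles $\hat\gamma$ of the classes $e_A$, for $A$ a quadric, tend to the periods of the genus 9 curve $q=f=0$.

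So there are ten invariant cycles $\hat\gamma_1,\dots,\hat\gamma_9,\delta$ on which the period determinant of a basis of $T_{\mathbf P}$ has a non-zero limit. Sections of the canonical extension have bounded periods on invariant cycles. This proves our assertion.

b) Otherwise $D$ is a component of the locus where $q^2-f$ is singular, in the chart $b=1$. A singular point $m$ cannot lie on $S$. Being singular at $m$ determines the 1-jet of $q$ at $m$ up to sign, and leaves its Hessian free. So a general member of $D$ has only nodes. It has exactly one, because the tangent space $\{\dot q(m)=0\}$ of $D$ determines $m$. The monodromy is thus unipotent.

The canonical extension commutes with base change, so we may work over the space of all quartics. Let $k$ be the order along the discriminant of $e_{A_1}\wedge\dots\wedge e_{A_{10}}$, where $(A_i)$ is a basis of the quadrics. We must show that $k\leq0$.

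Take a general family of quartics over $\mathbf P^1$, of degree 2 in the parameter. It has 216 nodal members. Each $e_A$ is homogeneous of degree $-3$ in the parameter, so $\deg\mathcal E=30+216k$.

Let $\mathcal H$ be the local system of the $H^3$, and $j$ the inclusion of the locus of smooth members. The local monodromies are transvections, so $\dim H^1(\mathbf P^1,j_*\mathcal H)\leq216$. The $(2,0)$ part of this Hodge structure is $H^0(\mathbf P^1,\mathcal E\otimes K_{\mathbf P^1})$ [Z], which has dimension at least $\deg\mathcal E-10$. Hence $\deg\mathcal E\leq118$, and $k\leq0$. ∎

(4.7) We now follow the method of [Sa] and [L-L-X]. Take a smooth projective compactification of $J$ over $\mathbf P$. By [H-X], Thm. 1.1, it has a relative minimal model $X_S\to\mathbf P$, which coincides with $J$ over $U$. On $X_S$ write $\operatorname{div}(s)=E^+-E^-$, with $E^\pm$ effective and without common components. Both lie over $\mathbf P\smallsetminus U$.

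For each prime divisor $D$ of $\mathbf P$, some divisor of $X_S$ dominating $D$ is not contained in $E^+$. Otherwise, since $X_S$ is terminal, $s$ would vanish along every divisorial valuation dominating $D$, contrary to Lemma 4.6. Thus $E^+$ is very exceptional over $\mathbf P$. As $K_{X_S}$ is relatively nef, Shokurov's negativity lemma ([Bi], Lemma 3.3) gives $E^+=0$.

Take now for $S$ the quartic $f^\varepsilon=0$, with $\varepsilon$ small and very general. Uniruledness is preserved by specialization, and $A_0$ is not uniruled, so $J$ is not uniruled. By the Miyaoka–Mori theorem $E^-=0$, that is, $K_{X_S}$ is trivial.

So Proposition 1.4 applies to the families (4.3) and (4.4). It follows that $X_S$ is a minimal primitive symplectic variety. By (1.2.b), both $X_S$ and $X$ are deformation equivalent to a minimal model of $A_0$, hence to each other. The fibration $X_S\to\mathbf P$ is Lagrangian by [Sc].

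Finally, the construction of $X_S$ can be carried out over the geometric generic point of the space of quartics. It therefore gives a flat family of minimal varieties over an irreducible variety dominating that space. The quartics $f^\varepsilon$ above are very general, so the general member of this family is symplectic, and the family is generically locally trivial by (1.2.b). The same remark shows that the deformation type of $X$ does not depend on the very general sextic. This proves Theorem B. ∎

## 5. Consequences and comments

**Corollary 5.1.—** *The variety $M/\tau$ admits a symplectic resolution in a neighbourhood of the image of $\operatorname{Sing}(M)$.* ∎

By contrast, $M$ has no symplectic resolution near any of its singular points [K-L-S].

(5.2) By (1.2.b), the singular points of $X$ survive under every deformation and on every minimal model. In particular $J$ is not birational to a hyperkähler manifold, so Theorem B cannot be improved by another choice of compactification. Since $X_{\rm reg}$ is simply connected, $X$ is not a quasi-étale quotient of a manifold either.

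(5.3) The argument of §3 also explains O'Grady's example [O]. A terminalization of $M_2$ has $b_2=24$, and the closures of the singular leaves of $M_2$ have normalizations $\operatorname{Sym}^2M_1$ and $M_1$. As in (3.3), a closed singular leaf of the terminalization would contain a copy of $M_1$ to which Proposition 1.3 applies. So the terminalization is smooth. In this sense $X$ is the counterpart for multiplicity 3 of O'Grady's tenfold.

(5.4) Proposition 1.3, with $K=Y$, applies to the 42-dimensional variety of [L-L-X], which has $b_2\geq24$. Each of its closed leaves of positive dimension is a symplectic manifold with $b_2\geq24$. We do not know whether that variety is an orbifold. The same question can be asked for the integrable systems attached to the prime Fano threefolds of genus at most 6.
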